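\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\oX{\overline{X}}
\def\Nef{\operatorname{Nef}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\rk{\operatorname{rk}}
\def\vol{\operatorname{vol}}

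\title[Campana sections of prescribed type]{Weak approximation by Campana sections\\ of prescribed class and contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Lehmann and Tanimoto proved a weak approximation theorem for Campana sections of a fibration over a curve. We determine asymptotically the numerical classes and contact orders with which such an approximation is possible. The answer is governed by one concave function $\mu$, which extends the Riemann--Hurwitz count to higher dimension. Under a coprimality and size condition on the contact orders, every large numerical type well inside the region $\mu>0$ is realized by a section with prescribed jets. Moreover $\mu$ is asymptotically the exact number of general points that can be imposed in addition. The main tool is a construction in positive characteristic which replaces a curve of any genus by rational curves with almost the same ray and slopes.
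\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A rationally connected fibration over a complex curve has a section \cite{GHS03}, and its sections realize arbitrary jets at places of good reduction \cite{HT06}. When the fibration carries a boundary divisor, one can ask for sections whose contact orders with the boundary are all large. These are the Campana sections. Chen, Lehmann and Tanimoto \cite[Theorem 1.6]{CLT} showed that weak approximation passes from sections to Campana sections if the general fiber is rationally connected and strongly Campana uniruled.

Their construction adds an uncontrolled collection of vertical curves to a section, so it says nothing about the class or the contact orders of the result. These are the invariants which index the moduli spaces in Manin's conjecture for Campana points. Already when the fiber is $\bP^1$, deciding which of them occur is a form of the Hurwitz existence problem. In this paper we give an asymptotic answer for every rationally connected fibration and every normal crossings boundary, with the jets fixed in advance.

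\subsection{Types of sections}

Let $\mathbf k$ be an algebraically closed field of characteristic $0$, and let $B$ be a smooth projective curve over $\mathbf k$ with function field $K$. Let $\pi:\cX\to B$ be a flat morphism with connected fibers from a smooth projective variety. Let $\Delta=\sum_{i\in I}\Delta_i$ be a strict normal crossings (SNC) divisor whose irreducible components $\Delta_i$ dominate $B$. We write $X$ for the generic fiber, $n\geq1$ for its dimension, and $\oX=X_{\overline K}$. We always assume that $\oX$ is rationally connected.

\begin{defi}\label{defi:jets}
A \emph{jet datum} $J$ consists of a finite set $S\subset B$ and, for each $b\in S$, a section of $\pi$ over $\Spec\cO_{B,b}/\mathfrak m_b^{l_b}$ with $l_b\geq1$, such that:
\begin{enumerate}
\item over $B\setminus S$ the map $\pi$ is smooth and $\Delta$ is relatively SNC;
\item none of these jets factors through any $\Delta_i$;
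\item some section $s_*$ of $\pi$ induces all of them.
\end{enumerate}
A \emph{$J$-section} is a section which induces these jets.
\end{defi}

Conditions (1) and (2) are arranged by adding and lengthening jets; see Remark~\ref{rema:complete}. Condition (3) is ordinary weak approximation, which is also assumed in \cite[Theorem 1.6]{CLT}. Over $\mathbb C$ it holds for all jets of local sections \cite[Theorem 1]{Wu26}. We fix $J$, $s_*$ and an ample divisor $H$ on $\cX$.

Let $V\subset N_1(\cX)_\bR$ be the subspace orthogonal to all vertical divisors. It is dual to $N^1(X)_\bR$, and it contains the cone $\Nef_1(X)$ dual to the effective divisors of $X$. Every curve on $\oX$ has a class in $V$. Let $\Gamma\subset V$ be the group generated by the classes of very free rational curves.

\begin{defi}
A class $\alpha\in N_1(\cX)_\bZ$ is \emph{admissible} if it is congruent modulo $\Gamma$ to the class of a $J$-section. A \emph{type} $\tau=(\alpha,(\lambda_i)_{i\in I})$ consists of an admissible class and partitions $\lambda_i$ of $\Delta_i\cdot\alpha-j_i$, where $j_i$ is the total contact order of $J$ with $\Delta_i$. We put
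\[
\gamma(\tau)=\alpha-[s_*]\in V,\qquad h(\tau)=H\cdot\gamma(\tau),\qquad r_i(\tau)=\sum_{c\in\lambda_i}(c-1),
\]
and call $h(\tau)$ the \emph{height}. A $J$-section \emph{has type $\tau$} if its class is $\alpha$ and, over $B\setminus S$, it meets $\Delta$ only at smooth points of $\Delta$, with contact orders $\lambda_i$ along $\Delta_i$.
\end{defi}

The same formulas define $\gamma$, $h$ and $r$ for any $J$-section not contained in $\Delta$. Over $\mathbb C$, admissibility just means that $\alpha$ meets the components of the fibers as $J$ dictates (Remark~\ref{rema:lattice}).

For a nonzero torsion-free quotient $T_X\to\cQ$, let $I(\cQ)$ be the set of $i$ such that the kernel is tangent to $\Delta_i$ at its generic point. For $\gamma\in\Nef_1(X)$ and $r\in\bR^I$ define
\begin{equation}\label{eq:mu}
\mu(\gamma,r)=\inf_{\cQ}\ \frac{c_1(\cQ)\cdot\gamma-\sum_{i\in I(\cQ)}r_i}{\rk\cQ}.
\end{equation}
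This is finite, because the minimal slope of $T_{\oX}$ with respect to a nef class is finite \cite{GKP16}. It is homogeneous and concave, hence continuous where $\gamma$ is an interior point. Thus
\[
\Omega=\{(\gamma,r)\ :\ \gamma\in\operatorname{Int}\Nef_1(X),\ \mu(\gamma,r)>0\}
\]
is an open convex cone. When $X=\bP^1$ and $\gamma$ has degree $d$, we have $\mu=2d-\sum r_i$.

\subsection{Main results}

A family $M$ of sections \emph{passes through $N$ general points} if the evaluation map $M\times B^N\to\cX^N$ is dominant.

\begin{theo}\label{theo:main}
Fix a compact set $\cK\subset\Omega$, a number $0<\eta<1$, and for each $i$ a finite set $A_i$ of positive integers with greatest common divisor $1$. There is a constant $C$ with the following property. Let $\tau$ be a type with $h(\tau)\geq C$ such that
\begin{enumerate}
\item[(a)] $(\gamma(\tau),r(\tau))/h(\tau)\in\cK$;
\item[(b)] for each $i$, every element of $A_i$ occurs in $\lambda_i$ at least $C\cdot\max\lambda_i$ times.
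\end{enumerate}
Then there is a $J$-section of type $\tau$. It moves in a smooth family of such sections of the expected dimension
\[
-K_{\cX/B}\cdot\alpha-\sum_i r_i(\tau)+n\Big(1-g(B)-\sum_{b\in S}l_b\Big),
\]
and this family passes through at least $(1-\eta)\,\mu(\gamma(\tau),r(\tau))$ general points.
\end{theo}

If the contact orders are bounded, then (b) only constrains a bounded number of contacts. There is no positivity assumption on the pair $(X,\Delta)$ other than (a). Both the cone $\Omega$ and the number of points are optimal.

\begin{theo}\label{theo:converse}
Let $M_k$ be irreducible families of $J$-sections passing through $N_k\geq1$ general points. Let $\gamma_k,r_k,h_k$ be the invariants of a general member of $M_k$. Suppose that $h_k\to\infty$ and $(\gamma_k,r_k)/h_k\to(\gamma,r)$. Then $\gamma$ is nef and
\[
0\leq\limsup N_k/h_k\leq\mu(\gamma,r).
\]
\end{theo}

\begin{exam}
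Condition (b) cannot be omitted. Take $B=X=\bP^1$, three constant boundary points and $S=\emptyset$. For a degree $d\equiv4\pmod 6$ let
\[
\lambda_1=\lambda_2=(2,\dots,2),\qquad\lambda_3=(4,3,\dots,3).
\]
Then $\mu=(d-1)/3$, but there is no map of this type. Indeed, such a map would pull back the $S_3$-cover with branching $(2,2,3)$ to a cover of $\bP^1$ branched at exactly one point.
\end{exam}

Now fix integers $m_i\geq1$ and put $\epsilon_i=1-1/m_i$ and $\Delta_\epsilon=\sum\epsilon_i\Delta_i$. A jet datum, or a section not contained in $\Delta$, is \emph{Campana} if all its nonzero contact orders with $\Delta_i$ are at least $m_i$. Set
\[
\mu_\epsilon(\gamma)=\mu\big(\gamma,(\epsilon_i\Delta_i\cdot\gamma)_i\big),\qquad
\Omega_\epsilon=\{\gamma\in\operatorname{Int}\Nef_1(X):\mu_\epsilon(\gamma)>0\}.
\]

\begin{coro}\label{coro:campana}
Let $J$ be a Campana jet datum.
\begin{enumerate}
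\item The cone $\Omega_\epsilon$ is nonempty if a general fiber is Campana rationally connected, and in particular under the hypotheses of \cite[Theorem 1.6]{CLT}. It is the whole interior of $\Nef_1(X)$ if $-(K_X+\Delta_\epsilon)$ is big and nef.
\item For every closed cone $\mathcal C\subset\Omega_\epsilon\cup\{0\}$ there is a constant $C$ as follows. Every admissible class $\alpha\in[s_*]+\mathcal C$ of height at least $C$ contains a Campana $J$-section. All but at most $C$ of its contacts with $\Delta_i$ have order exactly $m_i$, and it moves in a family of such sections of dimension at least $-(K_{\cX/B}+\Delta_\epsilon)\cdot\alpha-C$.
\item If $\Omega_\epsilon\neq\emptyset$, the least height of a family of Campana $J$-sections passing through $N$ general points is $(1+o(1))N/\mu^*$, where
\[
\mu^*=\sup\{\mu_\epsilon(\gamma):\gamma\in\Nef_1(X),\ H\cdot\gamma=1\}.
\]
\end{enumerate}
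\end{coro}

\begin{rema}
These results do not cover every type. Condition (b) excludes a single contact whose order is comparable with the height. We say nothing about existence along the boundary of $\Omega$, nor about irreducibility of the spaces of sections.
\end{rema}

\subsection{Related works}

\subsubsection*{Weak approximation}
Approximation at places of bad reduction was recently obtained by analytic methods; see \cite{Wu26}, which builds on \cite{DGX26}, and the references there. That paper also treats Campana sections of weak log Fano pairs, with a polynomial degree bound. To our knowledge no earlier weak approximation theorem in this generality prescribes the class or the contact orders.

\subsubsection*{Free curves on orbifolds}
Xu \cite{Xu26} found free rational curves in the smooth loci of klt Fano varieties. Chen and Tseng \cite{CT26a,CT26b} proved that weak Fano orbifolds are strongly Campana uniruled and Campana rationally connected. Free curves of uncontrolled genus had been constructed by Jovinelly, Lehmann and Riedl \cite{JLR25} and by Lehmann and Tanimoto \cite{LT26}. For log Fano varieties these curves span every rational ray in the interior of the nef cone. Theorem~\ref{theo:main} fixes the source curve, realizes individual classes, and needs no Fano hypothesis. For the classical case $X=\bP^1$ see \cite{EKS84}.

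\subsubsection*{Methods}
The gluing and splitting of contacts in Section~\ref{sec:deformation} are variants of \cite[\S\S2.6--2.8]{CLT}. Gaining positivity by Frobenius and then lifting goes back to Mori, and we use it as in \cite{JLR25}. Degenerating the source of a very positive curve is the method of \cite{GHS03,TZ14}. Cancelling a contact with a divisor by attaching a curve inside that divisor is an idea found in \cite{Xu26,CT26b}. In Section~\ref{sec:charp} we arrange such cancellations into a cycle which can be repeated indefinitely.

\subsection{The plan of the paper}
Section~\ref{sec:deformation} sets up the deformation theory and proves Theorem~\ref{theo:converse}. Section~\ref{sec:charp} reduces the genus of a curve in positive characteristic. In Section~\ref{sec:free} we use this to construct rational curves in the fibers with approximately prescribed invariants. Theorem~\ref{theo:main} is proved in Section~\ref{sec:wa}, and Corollary~\ref{coro:campana} in Section~\ref{sec:campana}.

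\section{Deformation theory for marked curves}\label{sec:deformation}

In this section we deform curves while some contact points stay fixed and the others move. We then derive the numerical obstruction.

\subsection{The model attached to the jets}
For $b\in S$ let $z$ be a uniformizer at $b$, and let $x_1,\dots,x_n$ cut out $s_*$ near $s_*(b)$. We replace the fiber over $b$ by adjoining the functions $x_j/z^{l_b}$, as in \cite[\S2.3]{HT06}. The result is a smooth quasi-projective morphism $\cW\to B$ whose sections are exactly the $J$-sections. Its fibers over $S$ are affine spaces. By Definition~\ref{defi:jets}(2) they do not meet the strict transform of $\Delta$, which we still call $\Delta$. For a section $s$ of class $\alpha$ we have
\begin{equation}\label{eq:degree}
\deg s^*T_{\cW/B}=-K_{\cX/B}\cdot\alpha-n\sum_b l_b.
\end{equation}

Let $f$ be a morphism to a smooth (relative) pair with SNC boundary $\sum\Delta_i$ and tangent bundle $T$. For Cartier divisors $0\leq R_i\leq f^*\Delta_i$ we write
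\[
f^*T[R]=\ker\Big(f^*T\to\bigoplus_i f^*\cO(\Delta_i)|_{R_i}\Big).
\]
In coordinates with $\Delta_i=\{x_i=0\}$, it is obtained by multiplying $\partial/\partial x_i$ by an equation of $R_i$. So it is locally free, and it grows when $R$ decreases.

\subsection{Marked curves}
Let $Z\to T$ be a flat projective family of nodal curves over a noetherian scheme. Let $W\to Z$ be smooth and quasi-projective, with a relative SNC divisor $\sum\Delta_i$; here the $\Delta_i$ may be disconnected. Fix pairwise disjoint relative effective Cartier divisors $D_i\subset Z$, and finite sets $\Lambda_i$ of positive integers invertible on $T$.

\begin{defi}
A \emph{marked curve} is a section $f$ of $W\to Z$ together with relative effective divisors $P_{i,c}$, $c\in\Lambda_i$, in the smooth locus of $Z/T$, such that $P_{i,c}\cap P_{i,c'}=\emptyset$ for $c\neq c'$ and
\[
f^*\Delta_i=D_i+\sum_c cP_{i,c}.
\]
The points of $D_i$ are \emph{frozen}, and their \emph{orders} are their multiplicities in $D_i$. We say that $f$ has $\deg P_{i,c}$ \emph{mobile contacts of order $c$} with $\Delta_i$. We put
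\[
\cN_f=f^*T_{W/Z}[R],\qquad R_i=f^*\Delta_i-\sum_cP_{i,c}.
\]
\end{defi}

Marked curves are parametrized by a locally closed subscheme $\mathbf M$ of a product of Hilbert schemes over $T$.

\begin{lemm}\label{lemm:smooth}
If $H^1(\cN_f)=0$, then $\mathbf M\to T$ is smooth at $f$, with relative tangent space $H^0(\cN_f)$.
\end{lemm}

\begin{proof}
Work \'etale locally on $Z$, with \'etale coordinates $x_1,\dots,x_n$ on $W/Z$ adapted to $\Delta$. Let $d_i$ be an equation of $D_i$. Near a point of $P_{i,c}$ we can write $x_i\circ f=d_iy_i^c$, where $y_i$ is an equation of $P_{i,c}$, because $c$ is invertible. Away from the $P_{i,c}$ we write $x_i\circ f=d_iy_i$ with $y_i$ a unit. For the other coordinates put $y_j=x_j\circ f$.

Lifting the marked curve over a small extension is the same as lifting the functions $y_j$. In the first case the variation of $x_i$ is $cd_iy_i^{c-1}\delta y_i$, and in the second it is $d_i\delta y_i$. Hence lifts exist locally and form a torsor under $\cN_f$.
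\end{proof}

Let $\nu\geq0$ be an integer. A marked curve with smooth source over an algebraically closed field is \emph{$\nu$-free} if $H^1(\cN_f\otimes L)=0$ for all line bundles $L$ of degree $-\nu-1$. This is an open condition, since the Jacobian is proper. It implies that $\cN_f$ is globally generated and $H^1(\cN_f)=0$. On $\bP^1$ it says that all summands of $\cN_f$ have degree at least $\nu$.

\begin{lemm}\label{lemm:general}
Let $f$ be a $\nu$-free marked curve in characteristic $0$, and replace it by a general deformation with the same $D_i$.
\begin{enumerate}
\item The $P_{i,c}$ are reduced, pairwise disjoint, and disjoint from all $D_j$. The mobile contacts of order $1$ avoid any given subset of codimension $2$ in $W$.
\item Evaluation at a point of $D_i$ is smooth as a map to the fiber of $\Delta_i$. Evaluation at $\nu+1$ distinct points outside $f^{-1}(\Delta)$ is smooth.
\item A frozen point of order $m$ can be replaced by frozen points whose orders form any given partition of $m$. Any frozen point can be declared mobile. Both operations preserve $\nu$-freeness.
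\end{enumerate}
\end{lemm}

\begin{proof}
Since $\cN_f$ is globally generated, the functions $y_j$ above define, \'etale locally, a smooth map $\mathbf M\times Z\to\bA^n\times Z$. So the universal divisors $P_{i,c}$ are smooth, and their general fibers over $\mathbf M$ are reduced. The other loci to be avoided in (1) have codimension $2$ in $\mathbf M\times Z$, so they do not dominate $\mathbf M$. Part (2) follows from the description of the tangent space.

For (3), let $T$ parametrize the divisors $\sum c_jz_j$, where $(c_j)$ is the partition and the points $z_j$ may coincide. By Lemma~\ref{lemm:smooth} the image of the $\nu$-free locus in $T$ is open, so it contains a point with distinct $z_j$. Declaring a point mobile only enlarges $\cN_f$.
\end{proof}

From now on, marked curves in characteristic $0$ are general in this sense. We use \emph{marked sections} of $\cW\to B$, and \emph{marked rational curves}, for which $W=\oX\times\bP^1$.

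\subsection{Gluing}

\begin{lemm}\label{lemm:glue}
Let $s$ be a $\nu$-free marked section and $g$ a $\nu'$-free marked rational curve.
\begin{enumerate}
\item There is a $(\nu+\nu')$-free marked section of class $[s]+[g]$ whose frozen and mobile contacts are those of $s$ and $g$ together.
\item Suppose that $\nu\geq1$, that $s$ has a mobile contact of order $1$ with $\Delta_i$, and that $g$ has a frozen point of order $m$ on $\Delta_i$. Then there is a $(\nu+\nu'-1)$-free marked section as in (1), except that these two contacts are replaced by one frozen point of order $m+1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Spread out the deformations of $g$ to the general fibers of $\pi$. By Lemma~\ref{lemm:general}(2) they cover a dense open subset of $\cW$, and in case (2) the frozen point covers a dense open subset of $\Delta_i$. So we may assume that $g$ lies in the fiber over a point $b$ and meets $s$. In case (1) they meet outside $\Delta$. In case (2) they meet at the two given contacts, by Lemma~\ref{lemm:general}(1).

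Let $z$ be a uniformizer at $b$. Let $Z$ be the blow-up of $B\times\Spec\mathbf k[[t]]$ along $(z,t^l)$, with $l=1$ in case (1) and $l=m+1$ in case (2). Its special fiber is $Z_0=B\cup\bP^1$, and its equation at the node is $zw=t^l$. The maps $s$ and $g$ give a section of $\cW\times_BZ$ over $Z_0$. Extend the frozen points other than the node to sections of $Z$.

In case (2), the pullback of $\Delta_i$ to $Z_0$ has equation $z+(-a)^{m+1}w^m$ at the node, for some $a\in\mathbf k^\times$. We extend it by the function
\[
z^{-m}(z-at^m)^{m+1}=z+\sum_{j=1}^{m+1}\binom{m+1}{j}(-a)^jt^{m+1-j}w^{j-1}.
\]
Its divisor on the generic fiber is one point with multiplicity $m+1$. We include this divisor in $D_i$.

Put $\nu_0=\nu$ in case (1) and $\nu_0=\nu-1$ in case (2). The bundle $\cN$ on $Z_0$ restricts to $\cN_g$ on $\bP^1$. On $B$ it equals $\cN_s$ in case (1) and contains $\cN_s(-b)$ in case (2). Therefore $H^1(\cN\otimes L)=0$ whenever $L$ has degree at least $-\nu_0-1$ on $B$ and at least $-\nu'$ on $\bP^1$. By Lemma~\ref{lemm:smooth} the marked curve extends over $\mathbf k[[t]]$.

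After a finite base change, any line bundle of degree $-\nu_0-\nu'-1$ on the generic fiber extends to such an $L$. So the generic fiber is $(\nu_0+\nu')$-free. Marked sections with the required properties form a scheme of finite type over $\mathbf k$. It is nonempty, hence it has a $\mathbf k$-point.
\end{proof}

\subsection{The numerical obstruction}
Let $\cQ$ be a torsion-free quotient of $T_X$ of rank $q$. Extend it to a torsion-free quotient of $T_{\cW/B}$. We obtain a map $\omega:\bigwedge^qT_{\cW/B}\to\det\cQ$ which vanishes on no divisor. For $i\in I(\cQ)$ the form $\omega\wedge dx_i$ vanishes along $\Delta_i$. In other words, $x_i$ divides the coefficient of each monomial of $\omega$ not involving $dx_i$. Thus $\omega$ induces maps
\begin{equation}\label{eq:omega}
\textstyle\bigwedge^q\big(f^*T_{\cW/B}[R]\big)\longrightarrow f^*\det\cQ\otimes\cO\big(-\sum_{i\in I(\cQ)}R_i\big).
\end{equation}

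\begin{lemm}\label{lemm:obstruction}
Let $f$ be a general member of an irreducible family of sections of $\cW$, or of maps from $\bP^1$ to a fixed fiber over $B\setminus S$. Suppose that evaluation at points $b_1,\dots,b_N$ of the source dominates the product of the corresponding fibers, where $N\geq1$. Put $R_i=f^*\Delta_i-(f^*\Delta_i)_{\mathrm{red}}$. Then
\[
\deg f^*\det\cQ-\sum_{i\in I(\cQ)}\deg R_i\geq q(N-1).
\]
\end{lemm}

\begin{proof}
Shrink the base of the family so that it is smooth and the reduced preimage of each $\Delta_i$ is \'etale over it. Locally $x_i\circ f$ is then a unit times $y^c$, so its derivatives are divisible by $y^{c-1}$. Hence tangent vectors to the family give sections of $\cN=f^*T_{\cW/B}[R]$. By generic smoothness, $\cN(-b_2-\dots-b_N)$ is generated by global sections at $b_1$. The map \eqref{eq:omega} is nonzero at $b_1$, and the inequality follows.
\end{proof}

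\begin{proof}[Proof of Theorem~\ref{theo:converse}]
A dominant family meets every effective divisor nonnegatively, so $\gamma$ is nef. Fix $\cQ$. The fibers of $\cW\to B$ are irreducible, so the degree of $\det\cQ$ on a member of $M_k$ is $c_1(\cQ)\cdot\gamma_k$ plus a constant. Divide the inequality of Lemma~\ref{lemm:obstruction} by $qh_k$, let $k\to\infty$, and then take the infimum over $\cQ$.
\end{proof}

\section{Rational curves in positive characteristic}\label{sec:charp}

In this section only, $X$ is a smooth projective separably rationally connected variety over an algebraically closed field $k$ of characteristic $p>0$. We freely replace $k$ by algebraically closed extensions. For a vector bundle $\cE$ on a curve, we say that $\cE\langle-\theta\rangle$ is ample if the tautological class of $\bP(\cE)$ minus $\theta$ times a fiber is ample. We will prove the following.

\begin{theo}\label{theo:genus}
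Let $\cG$ be a vector bundle on $X$, and let $f:C\to X$ be a map from a smooth projective curve. Suppose that $f^*T_X$ and $f^*\cG\langle-\theta\rangle$ are ample. Then there are free rational curves $g_j:\bP^1\to X$ and numbers $a_j>0$ with
\[
[g_j]/a_j\to f_*[C],\qquad\liminf\mu^{\min}(g_j^*\cG)/a_j\geq\theta.
\]
\end{theo}

We first degenerate a multiple of $f$ to a fiber $F$ of a surface, all of whose components are rational. A rational curve with a suitable contact with a component $E$ can absorb $E$. This uses up the contact and creates contacts with the neighbors of $E$. Since $F\cdot E=0$ for every $E$, absorbing all of $F$ restores the total contact with each component. Frobenius lets us regroup the contacts and begin again.

\subsection{The degeneration}
Replacing $C$ by a cover and rescaling $\theta$, we may assume $g(C)\geq2$. Let $f_q:C_q\to X$ be the composition of $f$ with the $k$-linear Frobenius of degree $q$. Fix $c\in C_q$, and put $x_0=f_q(c)$ and $d=\lceil q\theta\rceil$. By ampleness we can fix $q$ so large that $f_q^*T_X(-c)$ and $f_q^*\cG(-dc)$ have minimal slope at least $2g(C)$. Both bundles are then globally generated and have no $H^1$. In particular $f_q$ deforms along with any deformation of $(C_q,c)$, keeping $c\mapsto x_0$.

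The space $\overline M_{g(C),1}$ is irreducible \cite{DM69}. Join $(C_q,c)$ by an irreducible curve to a stable curve with rational components. Make a finite base change, resolve the total space and the map to $X$, and shrink the base. We obtain:
\begin{itemize}
\item a smooth surface $\Sigma$, projective over a smooth affine curve, and a function $t$ on that curve with a single simple zero;
\item a section $\sigma$ of $\Sigma$ and a morphism $\Phi:\Sigma\to X$ with $\Phi(\sigma)=x_0$.
\end{itemize}
The fiber $F=\operatorname{div}(t)=\sum n_EE$ is connected and $\Phi_*F=qf_*[C]$. After further blow-ups its support is a reducible SNC curve with smooth rational components. Thus $b_E=-E^2$ is positive. Put $\cL=\cO(d\sigma)$, so that $\cL\cdot F\geq q\theta$.

Let $\cT\subset\Phi^*T_X$ and $\cG'\otimes\cL^{-1}\subset\Phi^*\cG\otimes\cL^{-1}$ be the subsheaves generated by global sections. After shrinking the base, both inclusions are equalities outside $F$. Blow up points of $F$ to resolve the corresponding maps to Grassmannians, and replace both subsheaves by the images of their pullbacks. Then $\cT$ and $\cG'\otimes\cL^{-1}$ are globally generated vector bundles. Fix $m\geq1$ with
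\[
t^{m-1}\Phi^*T_X\subset\cT,\qquad t^{m-1}\Phi^*\cG\subset\cG'.
\]

Let $(\psi,g):Y\to\Sigma\times X$ be a morphism such that $t\circ\psi$ is a nonzerodivisor. If $g\equiv\Phi\psi$ modulo $t^m$, their difference modulo $t^{2m}$ is a section of $\psi^*\Phi^*T_X\otimes(t^m)/(t^{2m})$. We call $(\psi,g)$ \emph{close} if this congruence holds and the difference lies in the image of $t^m\psi^*\cT$.

\begin{lemm}\label{lemm:model}
There is a smooth separated $\Sigma$-scheme $\cV$ of finite type, with a morphism to $\Sigma\times X$, such that:
\begin{enumerate}
\item a map as above lifts to $\cV$ if and only if it is close, the lift is unique, and $\cV=\Sigma\times X$ over $\Sigma\setminus F$;
\item $\cV|_F$ is the total space of $\cT|_F$;
\item there is a locally free subsheaf $\cG_\cV\subset\mathrm{pr}_X^*\cG$, equal to $\mathrm{pr}_X^*\cG$ where $t\neq0$, whose restriction to $\cV|_F$ is the pullback of $\cG'|_F$.
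\end{enumerate}
\end{lemm}

\begin{proof}
Take small affine open sets $\Sigma'\subset\Sigma$ and $U\supset\Phi(\Sigma')$, with \'etale coordinates $x:U\to\bA^n$. Let $M$ be the matrix of $\cT\to\Phi^*T_X$ on $\Sigma'$. Consider the subscheme of $\Sigma'\times U\times\bA^n_v$ defined by
\[
x=x\circ\Phi+t^mMv.
\]
It is \'etale over $\Sigma'\times\bA^n_v$. Modulo $t^m$ the map $\Phi$ defines an open and closed sheet of it; delete the other sheets over $F$. The resulting chart represents the close maps to $\Sigma'\times U$. So the charts glue to each other and to $(\Sigma\setminus F)\times X$. Each chart is quasi-affine and is the full preimage of $\Sigma'\times U$, so $\cV$ is separated. This proves (1).

By Taylor's formula, a change of the coordinates $x$ alters $v$ by a multiple of $t^mM^{-1}$. This vanishes modulo $t$, which gives (2).

Modulo $t^m$ the pullbacks of $\cG$ and $\Phi^*\cG$ to $\cV$ coincide. Let $\cG_\cV$ be the preimage in $\mathrm{pr}_X^*\cG$ of the image of $\cG'$. Locally the identification lifts to an isomorphism, which carries $\cG_\cV$ to the pullback of $\cG'$. So $\cG_\cV$ is locally free. Since $t\cG'\supset t^m\Phi^*\cG$, the induced isomorphism modulo $t$ does not depend on the lift.
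\end{proof}

\subsection{Anchored curves}

\begin{defi}
Let $g:\bP^1\to X$ be a morphism. An \emph{anchor} is a point $z_j\in\bP^1$ with an arc $\psi_j:\Spec\widehat\cO_{z_j}\to\Sigma$ such that $t\circ\psi_j\neq0$, the pair $(\psi_j,g)$ is close, and $\psi_j(z_j)$ lies on exactly one component $E$ of $F$. Its \emph{weight} is the contact order of $\psi_j$ with $E$.

Suppose given a nonempty finite set of anchors at distinct points, with lifts $v_j$ to $\cV$. Let $\cT(g)\subset g^*T_X$ and $\cG(g)\subset g^*\cG$ be the subsheaves with completed stalks $v_j^*T_{\cV/\Sigma}$ and $v_j^*\cG_\cV$ at $z_j$, and no modification elsewhere. We call $g$ an \emph{anchored curve} if $\cT(g)$ is nef. We put $\nu(g)=\mu^{\min}(\cG(g))$, and write $w_E(g)$ for the total weight of the anchors on $E$.
\end{defi}

An anchored curve is free and satisfies $\mu^{\min}(g^*\cG)\geq\nu(g)$.

Anchored curves exist. Take a very free curve $g_0$ with $g_0(0)=x_0$ \cite[IV.3.9]{Kol96}. Put $g(z)=g_0(z^{2m})$, and let the arc at $0$ be the section $\sigma$, with $t=z$. This pair is close, and $\cT(g)$ contains the nef bundle $g^*T_X(-2m)$.

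Let $g$ be an anchored curve and $R=k[[s]]$. Let $Z$ be either $\bP^1_R$, or its blow-up at the point $z_1$ of the special fiber, with exceptional curve $Z_1$. Let $Y_j$ be the base change of $Z$ to the completed local ring $k[[z,s]]$ of $\bP^1_R$ at $z_j$.

Suppose that morphisms $\Psi_j:Y_j\to\Sigma$ extend the arcs $\psi_j$. The function $t\circ\Psi_j$ lies in $k[[z,s]]$ and is not divisible by $s$. By Weierstrass preparation its zero scheme, with all its thickenings, is a closed subscheme of $Z$. Assume that its points on the generic fiber are rational and map to smooth points of $F_{\mathrm{red}}$.

\begin{lemm}\label{lemm:anchor}
There is a morphism $G:Z\to X$ extending $g$ such that all $(\Psi_j,G)$ are close. Its generic fiber $g'$ is an anchored curve, whose anchors are the arcs induced by the $\Psi_j$ at the zeros of $t\circ\Psi_j$. If $e$ denotes the cycle $\Psi_{1*}Z_1$, or $0$ when $Z=\bP^1_R$, then
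\[
[g']=[g]+\Phi_*e,\qquad\nu(g')\geq\nu(g)+\cL\cdot e.
\]
\end{lemm}

\begin{proof}
The curve $Z_1$ maps into $F$, so the pullback of $\cV$ to it is the globally generated bundle $\Psi_1^*\cT$. Choose a section of this bundle which agrees with $v_1$ at the node. We now have a map from the special fiber of $Z$ to $X$, and compatible lifts $v_j$ to $\cV$ on the special fibers of the $Y_j$.

Suppose these data have been extended modulo $s^l$. Let $U=\bP^1\setminus\{z_j\}_j$. As $U$ is affine, the map on $U$ extends modulo $s^{l+1}$. Each $v_j$ also extends as a lift of $\Psi_j$: the map $\cV\to\Sigma$ is smooth, and $v_j^*T_{\cV/\Sigma}$ has no $H^1$ on the special fiber of $Y_j$, being nef on $Z_1$.

On the punctured formal discs $t$ is invertible, and the two extensions differ by an element of $\bigoplus_j\cT(g)\otimes k((z))$. Since $H^1(\cT(g))=0$, this element is the sum of a section over $U$ and of sections of $\cT(g)\otimes k[[z]]$ at the $z_j$. The section at $z_1$ extends over $Z_1$ by global generation. So we can correct the extensions to make them agree. By formal gluing they define a morphism to $X$ modulo $s^{l+1}$. In the limit, Grothendieck's existence theorem \cite[5.4.1]{EGA3} gives $G$ and lifts $v_j:Y_j\to\cV$.

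Modify $G^*T_X$ and $G^*\cG$ along the divisors $\{t\circ\Psi_j=0\}$, using $v_j^*T_{\cV/\Sigma}$ and $v_j^*\cG_\cV$. We get two vector bundles on $Z$. They restrict to $\cT(g')$ and $\cG(g')$ on the generic fiber, and to $\cT(g)$ and $\cG(g)$ on the original line. By Lemma~\ref{lemm:model} they restrict to $\Psi_1^*\cT$ and $\Psi_1^*\cG'$ on $Z_1$, with minimal slopes at least $0$ and $\cL\cdot e$. Lower bounds for minimal slopes add when a union of two lines is smoothed, by semicontinuity of $H^1$. Finally $G=\Phi\Psi_1$ on $Z_1$, which gives the class.
\end{proof}

\begin{lemm}\label{lemm:moves}
The following operations turn anchored curves into anchored curves.
\begin{enumerate}
\item Multiply the class, $\nu$ and every weight by $p$, keeping the number of anchors.
\item Split an anchor on $E$ into anchors on $E$ whose weights form any partition of its weight. The class is unchanged and $\nu$ does not decrease.
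\item Replace an anchor of weight $b_E$ on $E$ by $E\cdot E'$ anchors of weight $1$ on each component $E'\neq E$. The class increases by $\Phi_*E$, and $\nu$ increases by at least $\cL\cdot E$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), precompose the curve and its arcs with $z\mapsto z^p$. In (2) and (3) we apply Lemma~\ref{lemm:anchor}, with $\Psi_j$ independent of $s$ for $j\neq1$.

For (2), take formal coordinates $(x,y)$ with $E=\{x=0\}$, and write $\psi_1=(z^wu(z),y(z))$ with $u$ a unit. Take $Z=\bP^1_R$ and
\[
\Psi_1=\Big(u(z)\prod_l(z-c_ls)^{w_l},\ y(z)\Big),
\]
where $w=\sum w_l$ and the constants $c_l$ are distinct.

For (3), put $b=b_E$. The formal neighborhood of $E$ is isomorphic to that of the zero section in $\cO_{\bP^1}(-b)$. Indeed, $H^1(\cO(jb))=H^1(\cO(jb+1))=0$ for $j\geq1$. So $\cO_E(1)$ lifts uniquely, and its sections lift, giving a retraction onto $E$. The bundle $\cO(E)$ is then the pullback of $\cO(-b)$, and its canonical section gives the isomorphism.

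We therefore have charts $(x,y)$ and $(xy^b,1/y)$ along $E$, and we may assume $\psi_1=(z^bu(z),y(z))$ with $y(0)=0$. Let $Z$ be the blow-up, with charts $s=zw$ and $z=sw'$. Define
\[
x=z^bu(z),\qquad y=y(z)+w.
\]
In the other chart this reads
\[
xy^b=s^bu(z)\big(1+w'y(z)\big)^b,\qquad 1/y=w'/\big(1+w'y(z)\big).
\]
So these formulas define a morphism on the completion along $Z_1$. It algebraizes to $\Psi_1:Y_1\to\Sigma$ by \cite[5.4.1]{EGA3}. This map extends $\psi_1$, sends $Z_1$ isomorphically to $E$, and satisfies $\Psi_1^*E=bZ_1$. For $E'\neq E$ the divisor $\Psi_1^*E'$ meets $Z_1$ transversally away from the node. Hence it consists of $E\cdot E'$ reduced sections, which are the new anchors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:genus}]
Call a triple $(\beta,\nu,(w_E)_E)$ \emph{attained} if, for some power $Q$ of $p$, there is an anchored curve $g$ with $[g]=Q\beta$, $\nu(g)\geq Q\nu$ and $w_E(g)=Qw_E$. Suppose it is attained, and let $x\in\bZ[1/p]$ satisfy $0<b_Ex<w_E$ for some $E$. We claim that
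\begin{equation}\label{eq:fire}
\big(\beta+x\,\Phi_*E,\ \ \nu+x\,\cL\cdot E,\ \ (w_{E'}+x\,E\cdot E')_{E'}\big)
\end{equation}
is attained. By Lemma~\ref{lemm:moves}(1) we can increase $Q$ while the number $l$ of anchors stays fixed. By (2) we then get at least $Qw_E/b_E-l$ anchors of weight $b_E$ on $E$. For large $Q$ this exceeds the integer $Qx$. Applying (3) to $Qx$ of them proves the claim.

Start with any anchored curve. As $F$ is connected, finitely many steps \eqref{eq:fire} give an attained triple $(\beta_0,\nu_0,w)$ with all $w_E>0$. Choose a positive $x\in\bZ[1/p]$ with $xn_Eb_E<w_E$ for all $E$. Apply \eqref{eq:fire} with the amount $xn_E$ to each $E$ in turn. This is allowed, since $w_E$ can only increase before the turn of $E$. Because $F\cdot E'=0$, the weights at the end are again $w$. Repeating $j$ times, we attain
\[
\big(\beta_0+jx\,\Phi_*F,\ \nu_0+jx\,\cL\cdot F,\ w\big).
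\]
Since $\Phi_*F=qf_*[C]$ and $\cL\cdot F\geq q\theta$, the theorem follows by letting $j\to\infty$.
\end{proof}

\section{Free marked curves}\label{sec:free}

We return to the notation of the introduction. Our aim is to turn the inequality $\mu>0$ into marked rational curves on $\oX$.

\subsection{Curves of arbitrary genus}
We use slopes and Harder--Narasimhan filtrations with respect to nef curve classes \cite{GKP16}. The next lemma is an approximate form of the Mehta--Ramanathan theorem; compare \cite{JLR25}.

\begin{lemm}\label{lemm:restriction}
Let $\cE$ be a vector bundle on a smooth projective $n$-fold $Y$ over $\overline K$. Let $\beta$ be a nef curve class with $\mu^{\min}_\beta(\cE)>\theta>0$. Then there are maps $f:C\to Y$ from smooth projective curves, not contained in a given divisor, and numbers $a>0$, such that $f_*[C]/a$ is arbitrarily close to $\beta$ and $\mu^{\min}(f^*\cE)>a\theta$.
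\end{lemm}

\begin{proof}
We may assume $n\geq2$. Since $\mu^{\min}$ is concave in $\beta$, we may also assume that $\beta$ is an interior class. On the big cone the volume is differentiable, with derivative $n\langle L^{n-1}\rangle$ at $L$ \cite[Theorem A]{BFJ09}. As in \cite{LX19}, maximize the volume over the compact set of pseudo-effective classes of $\beta$-degree $1$. After rescaling we get a big class $L$ with $\langle L^{n-1}\rangle=\beta$.

Fix a small $\delta>0$. Choose $t_0>0$ such that
\[
\vol(L)-\vol(L-D')\geq n(1-\delta)t_0
\]
for all pseudo-effective $D'$ with $\beta\cdot D'=t_0$. By Fujita approximation \cite[\S\S2--3]{BFJ09}, there are a smooth birational model $\phi:Y'\to Y$ and an ample $\mathbb Q$-divisor $A$ such that $\phi^*L-A$ is pseudo-effective, $A^n\geq\vol(L)-n\delta t_0$, and $\phi_*A^{n-1}$ is as close to $\beta$ as we wish.

Let $H_0$ be an ample divisor, chosen before $\delta$, such that all $\bigwedge^q\cE\otimes\cO(H_0)$ are globally generated. Let $\cQ'$ be a torsion-free quotient of $\phi^*\cE$ of rank $q$, and let $\cQ$ be the corresponding quotient of $\cE$. On a higher model, the image of $\bigwedge^q\cE\otimes\cO(H_0)$ in the twisted determinant is a globally generated line bundle $M$. Its pushforward to $Y'$ is $c_1(\cQ')+\phi^*H_0$, and its pushforward to $Y$ is the effective class $D=c_1(\cQ)+H_0$.

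If $D\neq0$, put $t=t_0/(\beta\cdot D)$. Siu's inequality \cite[2.2.15]{Laz04} gives
\[
A^n-nt\,A^{n-1}\cdot M\leq\vol(A-tM)\leq\vol(L-tD).
\]
Hence $A^{n-1}\cdot M\geq(1-2\delta)\,\beta\cdot D$, which also holds if $D=0$. Therefore
\[
A^{n-1}\cdot c_1(\cQ')\geq(1-2\delta)\big(q\,\mu^{\min}_\beta(\cE)+\beta\cdot H_0\big)-\phi_*A^{n-1}\cdot H_0.
\]
For suitable choices the right side exceeds $q\theta$ for all $q$. So $\phi^*\cE$ has minimal slope greater than $\theta$ with respect to $A^{n-1}$. By \cite{MR82}, its Harder--Narasimhan filtration restricts to that of a general complete intersection of large multiples of $A$. We take $C$ to be such a curve.
\end{proof}

\begin{lemm}\label{lemm:anygenus}
Let $\gamma\in\Nef_1(X)$ and let $\rho_i\in[0,1]$ be rational. Suppose that $\mu(\gamma,(\rho_i\Delta_i\cdot\gamma)_i)>\theta>0$. Then there are curves $f:C\to\oX$ not contained in $\Delta$, and numbers $a>0$, such that the divisors $\rho_if^*\Delta_i$ are integral, $[f]/a$ is arbitrarily close to $\gamma$, and
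\[
\mu^{\min}\big(f^*T_{\oX}[\rho f^*\Delta]\big)>a\theta.
\]
\end{lemm}

\begin{proof}
Regard $\gamma$ as a Galois invariant nef class on $\oX$. Take a finite Galois cover $\psi:Y\to\oX$ with $Y$ smooth and all $\rho_i\psi^*\Delta_i$ integral \cite[Theorem 1-1-1]{KMM87}. Put $\cE=\psi^*T_{\oX}[\rho\psi^*\Delta]$ and $\beta=\psi^*\gamma/\deg\psi$.

Let $\cQ$ be a torsion-free quotient of $T_{\oX}$, and let $\Delta_i^\cQ$ be the sum of the geometric components of $\Delta_i$ to which its kernel is tangent. Over the generic point of such a component, the pullback of the kernel lies in $\cE$. Over the generic points of the other components, it spans $\psi^*T_{\oX}$ together with $\cE$. So the quotient of $\cE$ induced by $\cQ$ has slope
\begin{equation}\label{eq:slope}
\Big(c_1(\cQ)-\sum_i\rho_i\Delta_i^\cQ\Big)\cdot\gamma\Big/\rk\cQ.
\end{equation}
The last Harder--Narasimhan quotient of $\cE$ is invariant under the group of $\psi$, so it is induced by some $\cQ$. This $\cQ$ is the unique quotient of maximal rank minimizing \eqref{eq:slope}, so it is defined over $K$. Hence $\mu^{\min}_\beta(\cE)=\mu(\gamma,(\rho_i\Delta_i\cdot\gamma)_i)$, and Lemma~\ref{lemm:restriction} applies.
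\end{proof}

\subsection{Rational curves}
Spread out $\oX$, $\Delta$, generators of $\Pic X$, a very free curve, and any finitely many further objects over a finitely generated subring of $\overline K$. Every large prime is the characteristic of a closed point of its spectrum. We call the corresponding geometric fibers \emph{reductions}. They are separably rationally connected. Classes of curves on them are measured in $V$, by their degrees on $\Pic X$.

\begin{lemm}\label{lemm:lift}
Suppose a reduction carries a $\nu$-free marked rational curve whose mobile orders are prime to the characteristic. Then $\oX$ carries a $\nu$-free marked rational curve with the same class, the same frozen orders, and the same number of mobile contacts of each order.
\end{lemm}

\begin{proof}
Invert the mobile orders, and let $T$ be the configuration space of the frozen points over the resulting ring. By Lemma~\ref{lemm:smooth} the $\nu$-free locus with the given numerical data is smooth over this ring. It is nonempty, so it has a $\overline K$-point.
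\end{proof}

We write $h(g)=H\cdot[g]$.

\begin{prop}\label{prop:teeth}
Let $\gamma\in\operatorname{Int}\Nef_1(X)$ with $H\cdot\gamma=1$, and let $\kappa\geq1$. For each $i$ let $\Lambda_i$ be a finite set of positive integers, possibly empty. Let $d_{i,c}>0$, $c\in\Lambda_i$, satisfy $\sum_cc\,d_{i,c}\leq\Delta_i\cdot\gamma$. Suppose that
\[
0<\theta<\mu\Big(\gamma,\big(\Delta_i\cdot\gamma-\textstyle\sum_cd_{i,c}\big)_i\Big).
\]
Then there are marked rational curves $g$ on $\oX$, with $[g]/h(g)$ arbitrarily close to $\gamma$, such that:
\begin{enumerate}
\item the mobile contacts with $\Delta_i$ have orders in $\Lambda_i$, and at most $d_{i,c}h(g)$ of them have order $c$;
\item there is a frozen point on each $\Delta_i$, and all frozen orders are at least $\kappa$;
\item $g$ is $\nu$-free for an integer $\nu\geq\theta h(g)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1. A rational curve in characteristic $p$.}
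Choose positive numbers $\xi_{i,c}$ slightly smaller than $c\,d_{i,c}/(\Delta_i\cdot\gamma)$. Then $\sum_c\xi_{i,c}<1$. Choose $\theta'>\theta$ and rational $\rho_i\in[0,1]$ with $\mu(\gamma,(\rho_i\Delta_i\cdot\gamma)_i)>\theta'$, such that $\rho_i=1$ if $\Lambda_i=\emptyset$ and
\begin{equation}\label{eq:rho}
\rho_i>1-\sum_c\xi_{i,c}/c\qquad\text{if }\Lambda_i\neq\emptyset.
\end{equation}
Take $f$ and $a$ from Lemma~\ref{lemm:anygenus}, applied with $\theta'$. In characteristic $0$ the slope bound says that $f^*T[\rho f^*\Delta]\langle-a\theta'\rangle$ is ample \cite[\S6.4]{Laz04}. Ampleness persists on a reduction $X_p$, whose characteristic we take larger than all elements of the $\Lambda_i$.

Decrease the $\xi_{i,c}$, and the $\rho_i$ with $\Lambda_i\neq\emptyset$, so that they lie in $\frac1Q\bZ$ for a power $Q$ of $p$ and \eqref{eq:rho} still holds. Let $\mathrm{Fr}$ be the $Q$-th power absolute Frobenius of $X_p$, and put
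\[
\cG=\mathrm{Fr}^*T_{X_p}[Q\rho\Delta].
\]
On a curve, a bundle which contains an ample subsheaf of full rank is ample, and the same holds after twisting. So $f^*T_{X_p}$ and $f^*\cG\langle-Qa\theta'\rangle$ are ample. Theorem~\ref{theo:genus} gives a free rational curve $g_0$ with $[g_0]/h(g_0)$ close to $\gamma$ and
\[
\mu^{\min}(g_0^*\cG)\geq Q\theta h(g_0).
\]
This bound persists for a general deformation, which is not contained in $\Delta$. It then shows that $g_0$ is very free, so evaluation on first order jets is smooth. Hence we may assume that $g_0$ meets $\Delta$ transversally at smooth points, and that $g_0(\infty)\notin\Delta$.

\smallskip
{\bf Step 2. The marking.}
Let $u$ be an indeterminate and $\varphi_u(z)=z^Q+uz$. Each point of $g_0^{-1}(\Delta_i)$ has $Q$ distinct preimages under $\varphi_u$. For each $c\in\Lambda_i$, give $Q\xi_{i,c}$ of them the label $c$, using each preimage at most once. For a large power $Q'$ of $p$ put
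\[
g_u(z)=g_0\big(\varphi_u(z^{Q'})\big).
\]
All contacts of $g_u$ have order $Q'$. Put each point labelled $c$ into $P_{i,c}$ with multiplicity $\lfloor(Q'-\kappa)/c\rfloor$, and put the rest of $g_u^*\Delta_i$ into $D_i$. Then (2) holds. Also $\deg P_{i,c}\leq\xi_{i,c}\,\Delta_i\cdot[g_u]/c$, which gives (1) if $[g_0]/h(g_0)$ is close enough to $\gamma$.

\smallskip
{\bf Step 3. Freeness.}
All these points are defined over a finite extension of the power series ring in $u$. Over that ring $\cN=g_u^*T[R]$ is a vector bundle on $\bP^1$. At $u=0$ the map is $\bar g(z)=g_0(z^{QQ'})$, the preimages collide, and
\[
R_i=\Big(1-\sum_c\xi_{i,c}\frac{\lfloor(Q'-\kappa)/c\rfloor}{Q'}\Big)\bar g^*\Delta_i\leq\rho_i\,\bar g^*\Delta_i
\]
for large $Q'$, by \eqref{eq:rho}. So the special fiber of $\cN$ contains $\bar g^*T[\rho\bar g^*\Delta]$, whose splitting type is $Q'$ times that of $g_0^*\cG$. By semicontinuity, the generic fiber of $\cN$ has minimal slope at least $QQ'\theta h(g_0)=\theta h(g_u)$. We conclude by Lemma~\ref{lemm:lift}.
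\end{proof}

\subsection{Multiples}
Gluing many copies of a curve creates many frozen points. We avoid this by varying the characteristic.

\begin{lemm}\label{lemm:multiples}
Let $g$ be a $\nu$-free marked rational curve on $\oX$ whose frozen orders are at least $\kappa$. There is a constant $C_g$ such that, for every integer $u\geq2$, there are $\nu_j$-free marked rational curves $g_j$ with
\[
\sum[g_j]=u[g],\qquad\sum\nu_j=u\nu.
\]
Together they have $u$ times as many mobile contacts of each order with each $\Delta_i$ as $g$, and at most $C_g$ frozen points, all of order at least $\kappa$.
\end{lemm}

\begin{proof}
For each large prime $p$, reduce $g$ modulo $p$ and pull it back, with its divisors, by $z\mapsto z^p$. The bundle $\cN_g$ pulls back as well. So Lemma~\ref{lemm:lift} gives a $p\nu$-free curve of class $p[g]$. It has $p$ times as many mobile contacts as $g$, and the same number of frozen points, with orders multiplied by $p$. For the finitely many remaining primes use $p$ copies of $g$. By Schnirelmann's theorem \cite{Sch33}, every integer $u\geq2$ is a sum of a bounded number of primes.
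\end{proof}

\section{Weak approximation}\label{sec:wa}

We now prove Theorem~\ref{theo:main}. We first build a section of the correct class which has slightly too few mobile contacts and a bounded number of frozen points. The missing contacts are then obtained by splitting the frozen points, using the following lemma.

\begin{lemm}\label{lemm:packing}
Let $A$ be a finite set of positive integers such that every integer $\geq\kappa$ is a sum of elements of $A$, and let $D\geq1$. There is a constant $C_0$ as follows. Let $\lambda$ be a partition in which each element of $A$ occurs at least $C_0\max\lambda$ times. Let $b_1,\dots,b_e\geq\kappa$ be integers with sum $|\lambda|$, where $e\leq D$. Then $\lambda$ is a union of partitions of $b_1,\dots,b_e$.
\end{lemm}

\begin{proof}
Let $\ell=\max\lambda$, and let $b_e$ be the largest of the $b_j$. Reserve $D(\kappa+\ell)$ copies of each element of $A$. If $C_0$ is large, this is possible and the reserve has sum at most $|\lambda|/D\leq b_e$. So the other parts have sum at least $b_1+\dots+b_{e-1}$.

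For each $j<e$, assign unreserved parts to $b_j$ as long as the unfilled amount is at least $\kappa+\ell$. The amount left lies in $[\kappa,\kappa+\ell)$, and we fill it exactly from the reserve. Assign all remaining parts to $b_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
It suffices to find a $\nu$-free marked section of type $\tau$, with all contacts mobile and $\nu\geq(1-\eta)\mu(\gamma(\tau),r(\tau))$. The dimension is then given by Lemma~\ref{lemm:smooth} and \eqref{eq:degree}, and the general points by Lemma~\ref{lemm:general}(2).

Suppose that no constant works. Then for each $k$ there is a type $\tau_k=(\alpha_k,(\lambda_{k,i})_i)$, of height $h_k$, which satisfies the hypotheses with $C=k$ and has no such section. Fix $\kappa\geq1$ such that, for each $i$, every integer $\geq\kappa$ is a sum of elements of $A_i$.

\smallskip
{\bf Step 1. Passing to a limit.}
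After taking a subsequence, $(\gamma(\tau_k),r(\tau_k))/h_k$ converges to some $(\gamma,r)\in\cK$. We may also assume that, for all $i$ and $c$, the multiplicity of $c$ in $\lambda_{k,i}$ divided by $h_k$ has a limit $\bar d_{i,c}$. The number of parts larger than $c$ is $O(h_k/c)$. Hence
\[
\sum_c\bar d_{i,c}=\Delta_i\cdot\gamma-r_i,\qquad\sum_cc\,\bar d_{i,c}\leq\Delta_i\cdot\gamma.
\]
Fix $\theta$ with $(1-\eta)\mu(\gamma,r)<\theta<\mu(\gamma,r)$. Choose finite sets $\Lambda_i$ and numbers $0<d_{i,c}<\bar d_{i,c}$, $c\in\Lambda_i$, with $\sum_cd_{i,c}$ close to $\sum_c\bar d_{i,c}$. Then the hypotheses of Proposition~\ref{prop:teeth} hold, with strict inequalities, at $\gamma$. So they hold at all nearby classes of height $1$.

Apply the proposition at the vertices of a small simplex around $\gamma$. We get marked rational curves $g_1,\dots,g_e$ satisfying its conclusions (1)--(3). Their classes form a basis of $V$, and $\gamma$ is interior to the cone they span. They are very free, so they generate a subgroup $\Gamma'\subset\Gamma$, which has finite index in $V\cap N_1(\cX)_\bZ$. After taking a subsequence, all $\alpha_k$ are congruent modulo $\Gamma'$.

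\smallskip
{\bf Step 2. An initial section.}
By admissibility, some section of $\cW$ has class congruent to the $\alpha_k$ modulo $\Gamma$. Attach many very free curves in general fibers, in general directions, and smooth the comb \cite[\S2]{GHS03}, \cite{HT06}. We obtain a section $s$ in the same coset with $H^1(s^*T_{\cW/B}(-G))=0$, where $G$ is a divisor of degree $g(B)+2$. A general deformation of $s$ is not contained in $\Delta$. Every line bundle of degree $-2$ contains $\cO(-G)$, so $s$ is a $1$-free marked section with all contacts mobile of order $1$.

The finite group $\Gamma/\Gamma'$ is generated, as a monoid, by very free curves. So by Lemma~\ref{lemm:glue}(1) we may assume $[s]\equiv\alpha_k$ modulo $\Gamma'$.

For each $i$ with $1\notin\Lambda_i$, remove the mobile contacts of order $1$ with $\Delta_i$ one at a time, using Lemma~\ref{lemm:glue}(2) with the curve $g_1$. Since $g_1$ is $1$-free, the section remains $1$-free. We end with a marked section $s_0$, independent of $k$, with $[s_0]\equiv\alpha_k$ modulo $\Gamma'$. Its mobile orders lie in the $\Lambda_i$, and its frozen orders are at least $\kappa$.

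\smallskip
{\bf Step 3. The exact class.}
Write $\alpha_k-[s_0]=\sum_ju_{k,j}[g_j]$ with integers $u_{k,j}$. By Step 1 they tend to infinity, and $\sum_ju_{k,j}h(g_j)=h_k+O(1)$. Apply Lemma~\ref{lemm:multiples} to each pair $(g_j,u_{k,j})$, and glue all the resulting curves to $s_0$ by Lemma~\ref{lemm:glue}(1). We get a marked section $s_k$ of class $\alpha_k$ such that:
\begin{itemize}
\item it is $\nu_k$-free, with $\nu_k\geq\theta h_k-O(1)$;
\item its mobile orders along $\Delta_i$ lie in $\Lambda_i$, and at most $d_{i,c}h_k+O(1)$ of them equal $c$;
\item it has at most $D$ frozen points, all of order at least $\kappa$, where $D$ is independent of $k$.
\end{itemize}

\smallskip
{\bf Step 4. The exact contact orders.}
Let $k$ be large. Since $d_{i,c}<\bar d_{i,c}$, the mobile orders of $s_k$ along $\Delta_i$ form a subpartition of $\lambda_{k,i}$. The complementary partition $\lambda'_{k,i}$ keeps at least a fixed positive fraction of the parts of each size. By (b), it satisfies the hypothesis of Lemma~\ref{lemm:packing} with $A=A_i$. Because $s_k$ has class $\alpha_k$, the sum of $\lambda'_{k,i}$ equals the sum of the frozen orders along $\Delta_i$.

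So $\lambda'_{k,i}$ is a union of partitions of these frozen orders. Split the frozen points accordingly and declare them mobile, by Lemma~\ref{lemm:general}(3). The result is a $\nu_k$-free section of type $\tau_k$. For large $k$ we have $\nu_k\geq(1-\eta)\mu(\gamma(\tau_k),r(\tau_k))$, which contradicts the choice of $\tau_k$.
\end{proof}

\begin{rema}\label{rema:lattice}
Over $\mathbb C$ one has $\Gamma=V\cap N_1(\cX)_\bZ$. Indeed, an element of the right side is a homomorphism $\Pic X\to\bZ$. It extends to $\Pic\oX$, since $\Pic X$ is the Galois invariant part of this torsion-free group. For a smooth fiber $X_b$ we have $\Pic\oX=H^2(X_b,\bZ)$. The group $H_2(X_b,\bZ)$ is generated by curves \cite[Theorem 1.1]{HW26}, hence by rational curves \cite{TZ14}, hence by very free curves after smoothing combs.
\end{rema}

\section{Campana fibrations}\label{sec:campana}

In this last section we specialize to Campana sections. We first check that the jets considered in \cite{CLT} fit our setting.

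\begin{rema}\label{rema:complete}
Suppose finitely many Campana jets, in the sense of \cite{CLT}, are induced by a section. As in Step 2 above, we may take this section to be free relative to the jets. A general deformation is then not contained in $\Delta$, and it misses $\Delta$ at the other places where Definition~\ref{defi:jets}(1) fails. Its sufficiently long jets, at the given places and at these other places, form a Campana jet datum refining the given jets.
\end{rema}

\begin{proof}[Proof of Corollary~\ref{coro:campana}]
(1) Suppose that a fiber over $B\setminus S$ carries a family of Campana rational curves through two general points. Their class $\gamma$ is nef. After including reparametrizations, Lemma~\ref{lemm:obstruction} applies with $N=2$. The Campana condition gives $\deg R_i\geq\epsilon_i\Delta_i\cdot\gamma$, so $\mu_\epsilon(\gamma)\geq1$. By concavity, adding a small interior class to $\gamma$ gives a point of $\Omega_\epsilon$. Under the hypotheses of \cite[Theorem 1.6]{CLT}, such a family exists by \cite[Corollary 1.7]{CLT}.

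Now let $-(K_X+\Delta_\epsilon)$ be big and nef. By \cite[Theorem 1.4]{LT26} there is a surjective morphism $f:Y\to\oX$ such that $Y$ underlies a klt log Fano pair and $f^*\Delta_i$ is divisible by $m_i$. After a small modification, $Y$ is $\mathbb Q$-factorial. Then every nonzero torsion-free quotient of $T_Y$ has nonzero pseudo-effective first Chern class \cite[\S2.5]{JLR25}.

On the smooth locus of $Y$, the generically surjective map $df$ factors through $f^*T_{\oX}[\epsilon f^*\Delta]$. Given $\cQ$, let $\cQ'$ be the induced quotient of $T_Y$, and put $D_\cQ=c_1(\cQ)-\sum_{i\in I(\cQ)}\epsilon_i\Delta_i$. By \eqref{eq:omega}, the class $f^*D_\cQ-c_1(\cQ')$ is effective. So $D_\cQ$ is pseudo-effective and nonzero. All the $D_\cQ$ lie in one lattice. Hence their degrees against an interior nef class have a positive lower bound.

(2) Take $A_i=\{m_i,m_i+1\}$. Let $\cK\subset\Omega$ be a compact neighborhood of the set of points $(\gamma,(\epsilon_i\Delta_i\cdot\gamma)_i)$ with $\gamma\in\mathcal C$ of height $1$. Let $C_1$ be the constant of Theorem~\ref{theo:main}. Choose an integer $e_i$ with
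\[
C_1(m_i+1)\leq e_i<C_1(m_i+1)+m_i,\qquad e_i\equiv\Delta_i\cdot\alpha-j_i\pmod{m_i}.
\]
Let $\lambda_i$ have $e_i$ parts equal to $m_i+1$ and all other parts equal to $m_i$. Then $r_i=\epsilon_i\Delta_i\cdot\alpha+O(1)$. So the theorem applies once the height is large, and it gives the stated dimension.

(3) A Campana $J$-section satisfies $r_i\geq\epsilon_i\Delta_i\cdot\gamma-O(1)$, and $\mu$ is nonincreasing in $r$. Families of bounded height have bounded dimension, so the least height tends to infinity with $N$. Theorem~\ref{theo:converse} now gives the lower bound.

For the upper bound, note that $\Gamma$ spans $V$ by Proposition~\ref{prop:teeth}. By concavity we can therefore choose $\gamma\in\Gamma\cap\Omega_\epsilon$ with $\mu_\epsilon(\gamma)/(H\cdot\gamma)$ as close to $\mu^*$ as we wish. Apply the construction of (2) to the classes $[s_*]+u\gamma$, with $\eta$ small. The resulting families have height $u\,H\cdot\gamma$ and pass through $(1-\eta)u\,\mu_\epsilon(\gamma)-O(1)$ general points.
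\end{proof}

\end{document}
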